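# Directed graphs and their flag complexes as a model for ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ordered tuples of a directed graph form a simplicial set, which is the directed flag complex when there are no reciprocal edges. We prove that, through this construction, directed graphs model the whole homotopy theory of ∞-categories: they carry a model structure Quillen equivalent to Joyal's. We then show that equivalence can be rigidified to isomorphism. Every countable ∞-category is presented by a unique countable *saturated* digraph, and every equivalence between such digraphs is induced by an isomorphism. The same holds for homotopy types and directed flag complexes. Consequently, two countable oriented graphs have homotopy equivalent flag complexes precisely when they can be made isomorphic by adding vertices with contractible links. Finally, we show that the homotopy relation of Chaplin, Harrington and Tillmann, for maps of finite oriented graphs, agrees with topological homotopy once finitely many such vertices may be added to the target.

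## 1 Introduction

The directed flag complex $\mathrm{dFl}(G)$ of a digraph $G$ is a standard tool for studying directed networks, notably in neuroscience [19]. A close relative is Turner's ordered tuple complex $NG$, in which vertices may be repeated [22]. The two agree on oriented graphs. In general, $NG$ is functorial for more maps, and its persistent homology is stable.

Chaplin, Harrington and Tillmann [6] asked when two digraphs, or two digraph maps, cannot be told apart by the homology of the directed flag complex. They gave a sufficient condition, in the form of a homotopy relation $\simeq_{\mathrm{dFl}}$. They also raised the problem of connecting these complexes with directed homotopy theory.

In this work, we determine the directed homotopy theory that digraphs present: it is the theory of all ∞-categories. We also give necessary and sufficient conditions, in terms of the digraphs themselves, for two flag complexes to be equivalent and for two maps to be homotopic.

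The closest earlier results compare graphs with spaces, and so forget direction. Model structures presenting spaces are known for undirected graphs [17, 18] and ordered simplicial complexes [23]. For the cubical nerve, which has different weak equivalences from ours, the *discrete homotopy hypothesis* of Carranza and Kapulkin [5] holds for digraphs [9] and fails for undirected graphs [13]. Our subdivision and our collars adapt Thomason's double subdivision and Dwyer maps [21]. The idea of inverting the edges collapsed by a last vertex map comes from Barwick and Kan [2] and from Joyal's delocalisation theorem [20].

Our classification theorem uses Fraïssé's back-and-forth method [12, §7.1], which also produces the Rado graph and the contractible Rado complex [10]. Its topological analogue is the classification of Hilbert manifolds by homotopy type [11]. For finite undirected graphs, finite sequences of local moves are known to detect *simple* homotopy type [4, 7].

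### 1.1 Summary

Let $C(G)$ be the ∞-category presented by $NG$. Let $W$ be the class of digraph maps $f$ for which $C(f)$ is an equivalence.

**Theorem A** (Proposition 2.8, Theorems 3.5 and 3.6). *The functor $C$ induces an equivalence of ∞-categories*
$$\mathbf{Dgr}[W^{-1}]\simeq \mathrm{Cat}_\infty .$$
*The maps in $W$ are the weak equivalences of a left proper combinatorial model structure on $\mathbf{Dgr}$, Quillen equivalent to the Joyal model structure. Finite digraphs are cofibrant, and they present exactly the finite ∞-categories.*

Call a digraph $H$ *saturated* if, whenever $A$ is a finite induced subgraph of $H$ and $A\subseteq B$ is a finite extension inducing an equivalence, $B$ embeds in $H$ over $A$. Here "equivalence" may refer either to $C$ or to $\mathrm{dFl}$.

**Theorem B** (Theorem 4.6). *Every countable digraph embeds, by an equivalence, in a countable saturated digraph. Every equivalence between countable saturated digraphs is homotopic to an isomorphism. Hence countable ∞-categories up to equivalence correspond bijectively to countable $C$-saturated digraphs up to isomorphism. Countable homotopy types correspond in the same way to countable $\mathrm{dFl}$-saturated digraphs.*

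For oriented graphs, saturation reduces to one local move. An *elementary expansion* adds a vertex whose link is finite and contractible.

**Theorem C** (Corollaries 4.9 and 5.2). *Let $G$ and $H$ be countable oriented graphs.*

1. *Their directed flag complexes are homotopy equivalent if and only if $G$ and $H$ can be made isomorphic by countable sequences of elementary expansions.*
2. *Suppose $G$ is finite. Two maps $G\to H$ induce homotopic maps of directed flag complexes if and only if they become $\simeq_{\mathrm{dFl}}$-equivalent after finitely many elementary expansions of $H$.*

These criteria characterise homotopy equivalence and homotopy of maps, which are finer than the corresponding relations on homology. Three restrictions are necessary. Theorem A fails with $\mathrm{dFl}$ in place of $N$ (Remark 2.3). Finite sequences do not suffice in Theorem C(1) (Remark 4.10). Theorem C(2) fails in the presence of reciprocal edges (Example 5.3).

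### 1.2 Notation

Digraphs have no loops or repeated edges, but may have reciprocal edges $x\leftrightarrow y$. A digraph without reciprocal edges is *oriented*. We write $x\rightrightarrows y$ if $x=y$ or $x\to y$.

The category $\mathbf{Dgr}$ has as morphisms the vertex maps preserving $\rightrightarrows$, called weak digraph maps in [6]. It is the category of reflexive relations, so it is locally finitely presentable and cartesian closed. The notation $A\subseteq B$ always denotes an induced subgraph, and an *embedding* is an isomorphism onto one. A poset is regarded as an oriented graph, and $[n]=\{0<\dots<n\}$. We write $\operatorname{ch}P$ for the poset of non-empty chains in a finite poset $P$.

We use the following standard facts [14, 15, 16].

- **(F1)** The Joyal and Kan–Quillen model structures on simplicial sets present $\mathrm{Cat}_\infty$ and the ∞-category $\mathcal S$ of spaces. Both are combinatorial, with the monomorphisms as cofibrations. Their weak equivalences are closed under finite products, joins and filtered colimits. Joyal equivalences are weak homotopy equivalences.
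- **(F2)** Attaching a simplex along an inner horn is a Joyal equivalence. So is attaching one along a horn $\Lambda^m_0$, $m\ge2$, whose edge $01$ is invertible in the homotopy category.
- **(F3)** Call an ∞-category *finite* if it is presented by a simplicial set with finitely many non-degenerate simplices. Finite ∞-categories are compact and are closed under finite colimits.
- **(F4)** Let $\mu:P\to P'$ be a poset map for which each $\{p:\mu(p)\ge p'\}$ is contractible. Then $\mu$ is *cofinal*: restriction along $\mu$ preserves homotopy colimits.

A *countable* ∞-category or homotopy type is one presented by a countable simplicial set.

## 2 Flag complexes and gluing

In this section, we identify the pushouts of digraphs which give homotopy pushouts of complexes. We then show that finite digraphs present finite ∞-categories.

### 2.1 Two complexes from a digraph

**Definition 2.1.** A *directed clique* in $G$ is a tuple $v_0\dots v_k$ of distinct vertices with $v_i\to v_j$ for all $i<j$. The directed cliques are the cells of a regular CW complex, the *directed flag complex*, which we denote by $|G|$.

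The *ordered tuple complex* is the simplicial set $NG$ with $(NG)_k=\mathbf{Dgr}([k],G)$. Its simplices are the tuples with $v_i\rightrightarrows v_j$ for all $i<j$. A set of vertices is *orderable* if it is the vertex set of such a tuple.

The functor $N$ is fully faithful and has a left adjoint $L$. It preserves products, coproducts and filtered colimits. If $G$ is oriented, then the non-degenerate simplices of $NG$ are the directed cliques, so the realisation of $NG$ is $|G|$. In general, $NG$ is a stabilisation of the directed flag complex.

**Lemma 2.2.** *Let $K_\infty$ be the countably infinite complete digraph. The projection from $|G\times K_\infty|$ to the realisation of $NG$ is a homotopy equivalence.*

*Proof.* Both spaces are covered by the subcomplexes lying over the orderable sets $S$, and non-empty subsets of orderable sets are orderable. It therefore suffices to show that both pieces over $S$ are contractible. Choose $x\in S$ with $x\rightrightarrows y$ for all $y\in S$. The piece of $NG$ contracts to $x$. Any finite subcomplex of the other piece is coned off by a vertex $(x,k)$ with $k$ unused. ∎

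**Remark 2.3.** One can also form a simplicial set by freely adding degeneracies to $\mathrm{dFl}(G)$. Each defining relation of its homotopy category equates a path of length two with an edge. No non-empty path is then equal to an identity, so these simplicial sets cannot present, for example, the groupoid $B\mathbb Z/2$.

The *amalgam* $B\cup_AD$ of two embeddings $A\subseteq B$ and $A\subseteq D$ is their pushout. It has no edges between $B\setminus A$ and $D\setminus A$, so each of its tuples lies in $B$ or in $D$. This proves the following.

**Lemma 2.4.** *Both $N$ and $|-|$ take amalgams to pushouts along inclusions, and hence to homotopy pushouts.*

### 2.2 Homotopies and collars

For maps $f,g:G\to H$, write $f\rightrightarrows g$ if
$$x\rightrightarrows y\implies f(x)\rightrightarrows g(y).$$
This is the relation of the exponential digraph $H^G$, and it is equivalent to a map $G\times[1]\to H$ restricting to $f$ and $g$. It therefore induces a natural transformation $C(f)\Rightarrow C(g)$.

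We write $f\rightleftarrows g$ if both $f\rightrightarrows g$ and $g\rightrightarrows f$. In that case $C(f)\simeq C(g)$, because $N(0\leftrightarrow1)$ is the nerve of a contractible groupoid.

A one-step $\mathrm{dFl}$-homotopy in the sense of [6] is a relation $f\rightrightarrows g$ satisfying a further condition:
$$x\to y\ \text{ and }\ f(x)=g(y)\implies f(x)=f(y)=g(x)=g(y).\tag{1}$$
These homotopies generate $\simeq_{\mathrm{dFl}}$. If $H$ is oriented then (1) is automatic, since $f(x)\rightrightarrows f(y)\rightrightarrows g(y)$ and $f(x)\rightrightarrows g(x)\rightrightarrows g(y)$.

**Definition 2.5.** An embedding $A\subseteq B$ is *collared* if there is an induced subgraph $A\subseteq U\subseteq B$, containing every vertex adjacent to $A$, together with maps
$$\mathrm{id}=r_0\rightleftarrows r_1\rightleftarrows\dots\rightleftarrows r_m:U\to U$$
which fix $A$ pointwise and satisfy $r_m(U)\subseteq A$. It is *weakly collared* if the same holds with consecutive maps related by $\rightrightarrows$ in at least one direction.

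**Lemma 2.6.** *If $A\subseteq B$ is collared, then $N$ takes its pushout along any map $A\to D$ to a homotopy pushout in the Joyal model structure. If it is weakly collared, the same holds in the Kan–Quillen model structure.*

*Proof.* Put $B'=B\cup_AD$ and $U'=U\cup_AD$. Then $D\subseteq U'\subseteq B'$ and $B'\setminus D=B\setminus A$. A simplex of $NB'$ which meets $D$ lies in $U'$, so
$$NB'=N(B\setminus A)\cup_{N(U\setminus A)}NU'.$$
The same formula holds for $B$ and $U$. Hence $NB'=NB\cup_{NU}NU'$, which is a homotopy pushout.

Since $-\times[1]$ preserves pushouts, the maps $r_i$ and the relations between them descend to $U'$, fixing $D$. Thus $NA\to NU$ and $ND\to NU'$ are weak equivalences, and the claim follows by pasting. ∎

**Example 2.7.** Let $T$ be a path on the vertices $0,\dots,4$, with consecutive vertices joined in one or both directions. Then $G\times\{0,4\}\subseteq G\times T$ is weakly collared, with $U=G\times\{0,1,3,4\}$. It is collared if $0\leftrightarrow1$ and $3\leftrightarrow4$. Given $f,g:G\to D$, we write $\mathrm{Cyl}_T(f,g)$ for the pushout which attaches $G\times T$ to $D$ along $f$ and $g$. It contains $D$ as an induced subgraph.

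### 2.3 Finite digraphs

If $G$ has a reciprocal edge then $NG$ is infinite dimensional, so the next result requires proof.

**Proposition 2.8.** *If $G$ is finite, then $C(G)$ is a finite ∞-category.*

*Proof.* We induct on the number of vertices; the empty digraph is clear. If $V(G)$ is not orderable, then $NG$ is the union of the $N(G-v)$. All intersections of these come from proper induced subgraphs, so (F3) applies.

Otherwise, there is a vertex $x$ with $x\rightrightarrows y$ for all $y$. Let $R$ be the induced subgraph on the vertices $y$ with $y\to x$. On $R+x$ we have $\mathrm{id}\rightleftarrows\mathrm{const}_x$, so $C(R+x)$ is a point. The tuples in which the copies of $x$ form an initial segment constitute the cone $x\star N(G-x)$. Put
$$Y=N(R+x)\cup\big(x\star N(G-x)\big).$$
The two pieces meet in $x\star NR$. By induction and (F3), $Y$ presents a finite ∞-category.

It remains to show that $Y\to NG$ is a Joyal equivalence. A non-degenerate simplex lies outside $Y$ precisely when it has a letter outside $R+x$ and has $x$ in a position other than the first. These simplices fall into pairs $(w,xw)$, where the first letter $y$ of $w$ differs from $x$. Necessarily $y\in R$.

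Adjoin the pairs in order of increasing length. Every face of $xw$ other than $w$ begins with $x$ and is shorter than $xw$, so it is already present. Each pair is therefore attached along a horn $\Lambda^m_0$. Its first edge $x\to y$ is invertible, since it lies in $N(R+x)$. Now apply (F2). ∎

## 3 A model structure for digraphs

In Section 3.1, we construct a subdivision $Q$ which turns simplicial sets into digraphs. In Section 3.2, we show that it is inverse to $N$ and deduce Theorem A. Weak equivalences of simplicial sets are Joyal equivalences throughout this section.

### 3.1 Subdivision

**Definition 3.1.** The vertices of $Q[n]$ are the elements $x\in\operatorname{ch}\operatorname{ch}[n]$, that is, the non-empty chains of non-empty subsets of $[n]$. Let $\lambda(x)$ be the largest element of the smallest member of $x$. Set
$$x\rightrightarrows y\iff (x\subseteq y\text{ or }y\subseteq x)\ \text{ and }\ \lambda(x)\le\lambda(y).$$
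Taking images of subsets makes $Q[\bullet]$ a cosimplicial digraph, and $\lambda:Q[\bullet]\to[\bullet]$ is a cosimplicial map. Let $Q:\mathbf{sSet}\to\mathbf{Dgr}$ be the colimit-preserving functor with $Q\Delta^n=Q[n]$.

For example, $Q[1]$ is the path $\bullet\leftrightarrow\bullet\to\bullet\leftrightarrow\bullet\leftrightarrow\bullet$.

For a non-empty $S\subseteq[n]$, the digraph $Q[S]$ is the induced subgraph on the chains of subsets of $S$. Every simplex of $NQ[n]$ lying in some $Q[S]$ lies in a least one. It follows that $Q\partial\Delta^n$ is the induced subgraph on the chains which do not have $[n]$ as a member.

**Lemma 3.2.** *The embedding $Q\partial\Delta^n\subseteq Q[n]$ is collared.*

*Proof.* Let $U$ consist of all vertices except the one-term chain $\{[n]\}$, which is not adjacent to $Q\partial\Delta^n$. For $x\in U$, put $r(x)=x\setminus\{[n]\}$. Then $\lambda(r(x))=\lambda(x)$.

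List the vertices of $U\setminus Q\partial\Delta^n$ by increasing cardinality. Let $r_i$ apply $r$ to the first $i$ of them and fix all other vertices. Each $r_i$ preserves both inclusion and $\lambda$, so it is a digraph map. The maps $r_{i-1}$ and $r_i$ differ at a single vertex, where their values are joined by a reciprocal edge. Hence $r_{i-1}\rightleftarrows r_i$. ∎

**Lemma 3.3.** *For a finite poset $P$, the map $\mu:\operatorname{ch}\operatorname{ch}P\to\operatorname{ch}P$ given by $\mu(c)=\{\max x:x\in c\}$ is cofinal. The same holds with $\min$ in place of $\max$.*

*Proof.* Fix a chain $S=\{s_0<\dots<s_k\}$ and put $S_i=\{s_0,\dots,s_i\}$. Deleting the members of $c$ whose maximum is not in $S$ deforms $\{c:\mu(c)\supseteq S\}$ onto $Y_0=\{c:\mu(c)=S\}$.

Let $Y_i\subseteq Y_0$ consist of those $c$ in which, for each $j<i$, the only member with maximum $s_j$ is $S_j$. Take $c\in Y_i$ with $i\le k$. Every member of $c$ with maximum at least $s_i$ contains $s_i$, and contains $S_{i-1}$ if $i>0$. It therefore contains $S_i$, and so $c\cup\{S_i\}\in Y_i$. Deleting the other members with maximum $s_i$ gives an element $c'\in Y_{i+1}$.

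The monotone maps $c\subseteq c\cup\{S_i\}\supseteq c'$ deform $Y_i$ onto $Y_{i+1}$. Finally, $Y_{k+1}$ is a point. The statement for $\min$ follows by replacing $P$ with its opposite. ∎

**Lemma 3.4.** *The map $N\lambda:NQ[n]\to\Delta^n$ is a Joyal equivalence.*

*Proof.* The vertices of any simplex of $NQ[n]$ form an element $c\in\operatorname{ch}\operatorname{ch}\operatorname{ch}[n]$. Thus $NQ[n]$ is the union, and the homotopy colimit, of the subcomplexes $N(Q[n]|_c)$ spanned by such $c$.

Each $Q[n]|_c$ is a total preorder, and $\lambda$ is an equivalence of categories from it to $\lambda(c)\subseteq[n]$. The map $c\mapsto\lambda(c)$ is the composite of two maps from Lemma 3.3, first with $\min$ and then with $\max$. It is therefore cofinal, and
$$NQ[n]\simeq\operatorname*{hocolim}_c\Delta^{\lambda(c)}\simeq\operatorname*{hocolim}_{S\in\operatorname{ch}[n]}\Delta^S\simeq\Delta^n.\qquad∎$$

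### 3.2 Comparison with simplicial sets

The map $\lambda$ induces a natural transformation $Q\Rightarrow L$, and hence natural maps $\varepsilon_G:QNG\to LNG=G$.

**Theorem 3.5.** *There is a natural zig-zag of Joyal equivalences between $X$ and $NQX$, and every $\varepsilon_G$ lies in $W$. Hence $N$ and $Q$ induce inverse equivalences $\mathbf{Dgr}[W^{-1}]\simeq\mathrm{Cat}_\infty$.*

*Proof.* Let $Q':\mathbf{sSet}\to\mathbf{sSet}$ be the colimit-preserving functor with $Q'\Delta^n=NQ[n]$. There are natural maps
$$X\longleftarrow Q'X\longrightarrow NQX.$$
For $X=\Delta^n$, the first is a weak equivalence by Lemma 3.4 and the second is an isomorphism.

All three functors of $X$ preserve coproducts and filtered colimits. They also take cell attachments to homotopy pushouts. For $Q'$, this holds because $Q'\partial\Delta^n$ is the union of the $NQ[S]$ over the proper faces $S$, and so is a subcomplex of $NQ[n]$. For $NQ$, it follows from Lemmas 2.6 and 3.2. Induction over skeleta now shows that both maps are weak equivalences for every $X$.

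For $X=NG$, the composite of $Q'NG\to NQNG$ with $N\varepsilon_G$ is the map $Q'NG\to NG$, as one checks on each simplex. Hence $\varepsilon_G\in W$. Thus $N$ and $Q$ preserve weak equivalences, and both composites are naturally weakly equivalent to the identity. ∎

If $X$ is finite then so is $QX$. With Proposition 2.8, this shows that finite digraphs present exactly the finite ∞-categories.

**Theorem 3.6.** *There is a left proper combinatorial model structure on $\mathbf{Dgr}$ whose weak equivalences are $W$ and whose cofibrations are generated by the collared embeddings of finite digraphs. Moreover:*

1. *$Q$ is a left Quillen equivalence from the Joyal model structure;*
2. *every finite digraph is cofibrant;*
3. *if $G$ is finite and $H$ is fibrant, then $C(H^G)\simeq\mathrm{Fun}(C(G),C(H))$.*

*Proof.* Let $I$ be a set of representatives for the collared embeddings of finite digraphs. By Smith's theorem [3, Theorem 1.7 and Proposition 1.15], the model structure exists provided that:

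- (i) $W$ is accessible, is closed under retracts, and has the two-out-of-three property;
- (ii) the $I$-cofibrations in $W$ are closed under pushout and transfinite composition;
- (iii) every map with the right lifting property against $I$ lies in $W$.

Condition (i) holds because $W$ is the preimage of the Joyal equivalences under a functor preserving filtered colimits [3, Proposition 1.18].

Call a map *flat* if $N$ takes all of its pushout squares to homotopy pushouts. Flat maps are closed under pushouts, by pasting. They are closed under retracts, and under transfinite composition by (F1). By Lemma 2.6, every $I$-cofibration is therefore flat. This gives (ii), and also left properness.

For (iii), let $p:G\to H$ have the right lifting property against $I$. By Lemma 3.2, $Q$ takes monomorphisms to $I$-cofibrations. So there is a map $s:QNH\to G$ with $ps=\varepsilon_H$. The two maps
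$$\varepsilon_G,\ s\circ QNp:QNG\to G$$
have the same composite with $p$. Put $E=N(0\leftrightarrow1)$. Lifting against
$$QNG\sqcup QNG\to Q(NG\times E)$$
extends these two maps over $Q(NG\times E)$. Both end inclusions are sections of the weak equivalence $Q(NG\times E)\to QNG$, so the two maps agree in the homotopy category. There $s$ has both a left and a right inverse. Hence $s\in W$, and so $p\in W$.

The functor $Q$ preserves cofibrations and weak equivalences, so (1) follows from Theorem 3.5. For (2), the embedding $\emptyset\subseteq G$ is collared.

For (3), the functor $-\times G$ preserves $I$ and $W$, so it is left Quillen. Under the equivalence $C$, it corresponds to $-\times C(G)$. Their right adjoints therefore correspond as well. ∎

The same proofs, with weak homotopy equivalences in place of Joyal equivalences, give a second model structure on $\mathbf{Dgr}$ which presents $\mathcal S$.

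## 4 Saturated digraphs

We now prove Theorem B, treating three settings at once. Each consists of a class of digraphs and a functor $F$, defined on embeddings, with values in an ∞-category $\mathcal E$.

| Setting | Digraphs | $F(G)$ | $\mathcal E$ |
|---|---|---|---|
| (a) | all | $C(G)$ | $\mathrm{Cat}_\infty$ |
| (b) | all | $\lvert G\rvert$ | $\mathcal S$ |
| (c) | oriented | $\lvert G\rvert$ | $\mathcal S$ |

In each setting, the class is closed under amalgams. The functor $F$ takes amalgams to pushouts, directed unions to colimits, and finite digraphs to compact objects. We call an embedding *trivial* if $F$ takes it to an equivalence. All digraphs are understood to belong to the class under discussion.

### 4.1 Realising maps by embeddings

Our first goal is to realise every morphism $FA\to FD$, for finite $A$ and $D$, by an embedding of $A$ itself, without subdividing it. We need one lemma for setting (a) and one for settings (b) and (c).

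**Lemma 4.1.** *Let $K$ be a finite simplicial set, $D$ a finite digraph and $\alpha:K\to C(D)$ a morphism in $\mathrm{Cat}_\infty$. There is a finite $D'\supseteq D$, whose inclusion lies in $W$, and a digraph map $QK\to D'$ which represents $\alpha$.*

*Proof.* A fibrant replacement of $ND$ is obtained by attaching simplices along inner horns. Since $K$ is finite, $\alpha$ is represented by a map $K\to Z$, where $Z$ is obtained from $ND$ by finitely many such attachments. Write $Z=ND\cup_{K_0}K_1$ with $K_0\subseteq K_1$ finite, and put
$$D'=D\cup_{QND}QZ=D\cup_{QK_0}QK_1.$$
This digraph is finite and contains $D$ as an induced subgraph. The map $QND\to QZ$ is a trivial cofibration and $\varepsilon_D\in W$, so both $D\to D'$ and $QZ\to D'$ lie in $W$. The required map is $QK\to QZ\to D'$. ∎

**Lemma 4.2.** *Let $A$ be a finite digraph and $P(A)$ the face poset of $|A|$. There is a finite digraph $\bar A$ containing $A$ and $P(A)$ as induced subgraphs, such that both inclusions induce homotopy equivalences on $|-|$. If $A$ is oriented then so is $\bar A$.*

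*Proof.* Start from $A\sqcup P(A)$. For each directed clique $\sigma=v_0\dots v_k$, add the edges
$$v_i\to\sigma\quad(i<k),\qquad\sigma\to v_k.$$
Let $D_\sigma\subseteq|A|$ consist of the directed cliques on vertices of $\sigma$ in which $v_k$, if present, comes last. This is a cone with apex $v_k$. It contains the cell $\sigma$, and $D_\tau\subseteq D_\sigma$ whenever $\tau\le\sigma$.

We claim that the cells of $|\bar A|$ which meet $P(A)$ are the joins $w*c$, where $c$ is a non-empty chain in $P(A)$ and $w$ is empty or a cell of $D_{\min c}$. Adjacency to $\min c$ forces this condition on $w$. Conversely, given such $w$ and $c$, let $v$ be the last vertex of $\min c$. There is exactly one way to interleave $w$ and $c$ into a directed clique. First come the letters of $w$ other than $v$, then the members of $c$ ending in $v$, then $v$ if it occurs in $w$, and then the rest of $c$.

Now add the vertices $\sigma$ to $A$ in order of decreasing dimension. The link of $\sigma$, when it is added, is $D_\sigma*|P(A)_{>\sigma}|$. This is contractible, so $|A|\to|\bar A|$ is an equivalence.

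Let $E_\sigma$ be the union of $D_\sigma$ and the cells $w*c$ with $\max c\le\sigma$. The same argument shows that $E_\sigma$ is contractible. The inclusion $|P(A)|\to|\bar A|$ and the barycentric homeomorphism $|P(A)|\cong|A|\subseteq|\bar A|$ both send each chain $c$ into $E_{\max c}$. By the carrier lemma they are homotopic, so the inclusion is an equivalence. ∎

**Proposition 4.3.** *In each setting, let $A$ and $D$ be finite and let $\rho:FA\to FD$ be a morphism. There is a finite digraph $B$, an embedding $i:A\to B$ and a trivial embedding $j:D\to B$ such that $Fi\simeq Fj\circ\rho$.*

*Proof.* *Setting (a).* By Proposition 2.8, there is an equivalence $\alpha:K\to C(A)$ with $K$ finite. Lemma 4.1 represents $\alpha$ and $\rho\alpha$ by maps $u:QK\to A'$ and $v:QK\to D'$.

Regard both as maps to $A'\sqcup D'$, and put $B=\mathrm{Cyl}_T(u,v)$, where all edges of $T$ are reciprocal. By Lemma 2.6, $C(B)$ is the pushout of $C(u)$ and $C(v)$. Since $C(u)$ is an equivalence, the inclusions of $A$ and $D$ have the required properties.

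*Settings (b) and (c).* By simplicial approximation, there is a finite poset $M$ with monotone maps $u:M\to P(A)$ and $v:M\to P(D)$, such that $|u|$ is an equivalence and $\rho|u|\simeq|v|$.

Let $Z_u$ be the mapping cylinder of [1]. This is the poset $M\sqcup P(A)$ in which $m<p$ whenever $u(m)\le p$. It deformation retracts onto $P(A)$, by a retraction which restricts to $u$ on $M$. Define $Z_v$ similarly, and form the iterated amalgam
$$B=\bar A\cup_{P(A)}Z_u\cup_MZ_v\cup_{P(D)}\bar D.$$
By Lemmas 2.4 and 4.2, $|B|$ is the homotopy pushout of $|A|\leftarrow|M|\to|D|$. Moreover, $B$ is oriented if $A$ and $D$ are. ∎

### 4.2 The classification theorem

**Definition 4.4.** A digraph $H$ is *saturated* if, for every finite $A\subseteq H$ and every trivial embedding $A\subseteq B$ with $B$ finite, the inclusion of $A$ extends to an embedding $B\to H$.

The definition refers only to trivial embeddings. Nevertheless, it solves every finite extension problem which has a solution up to homotopy.

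**Lemma 4.5.** *Let $H$ be saturated, let $A\subseteq B$ be finite digraphs and let $e:A\to H$ be an embedding. Let $\varphi:FB\to FH$ be a morphism under $FA$. Then $e$ extends to an embedding $e':B\to H$ such that $Fe'\simeq\varphi$ under $FA$.*

*Proof.* Identify $A$ with its image. Since $FA$ and $FB$ are compact, $\varphi$ factors under $FA$ through $FD$, for some finite $D$ with $A\subseteq D\subseteq H$.

Put $B_1=B\cup_AD$. As $FB_1$ is a pushout, this factorisation and the identity of $FD$ define a morphism $\rho:FB_1\to FD$ under $FD$. By Proposition 4.3, there is a finite $B_2\supseteq B_1$ and an equivalence $\theta:FB_2\to FD$ extending $\rho$ up to a chosen homotopy. In particular, $D\subseteq B_2$ is trivial.

By saturation, there is an embedding $k:B_2\to H$ which is the identity on $D$. The object $FB_2$ is initial among objects under $FD$. Hence $Fk$ is homotopic, under $FD$, to the composite of $\theta$ with $FD\to FH$.

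Restrict this homotopy to $FB_1$. Maps from $FB_1$ under $FD$ are the same as maps from $FB$ under $FA$. So $e'=k|_B$ has the required property. ∎

**Theorem 4.6.** *The following hold in each of the settings (a), (b) and (c).*

1. *Every countable digraph has a trivial embedding into a countable saturated digraph.*
2. *If $G$ is countable and $H$ is saturated, then every morphism $FG\to FH$ is homotopic to one induced by an embedding.*
3. *If $G$ and $H$ are countable and saturated, then every equivalence $FG\to FH$ is homotopic to one induced by an isomorphism.*

*Consequently, $F$ induces a bijection from isomorphism classes of countable saturated digraphs to equivalence classes of countable objects of $\mathcal E$.*

*Proof.* (1) Put $G_0=G$. Form $G_{n+1}$ by amalgamating with $G_n$ one copy of $B$ for each finite $A\subseteq G_n$ and each isomorphism class of finite trivial embeddings $A\subseteq B$. There are countably many of these, and each amalgamation is a trivial embedding. The union of the $G_n$ is saturated.

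(2) Let $\varphi:FG\to FH$ be given, and exhaust $G$ by finite induced subgraphs $\emptyset=A_0\subseteq A_1\subseteq\cdots$. Lemma 4.5 gives compatible embeddings $e_n:A_n\to H$ and homotopies $Fe_n\simeq\varphi|_{FA_n}$, each extending the last. Since $FG=\operatorname{colim}FA_n$, the homotopies assemble into a homotopy $Fe\simeq\varphi$, where $e=\bigcup e_n$.

(3) Let $\varphi$ be an equivalence. A *stage* consists of a finite digraph $A$, embeddings $a:A\to G$ and $b:A\to H$, and a homotopy $h:\varphi\circ Fa\simeq Fb$. We begin with the empty stage.

Given a vertex of $G$, extend $a$ to an embedding $a':A'\to G$ whose image contains it. Applying Lemma 4.5 to $\varphi\circ Fa'$ extends $b$ and $h$ over $A'$.

Given a vertex of $H$, extend $b$ to $b':A'\to H$ in the same way. As $\varphi$ is an equivalence, $Fb'$ lifts to a morphism $FA'\to FG$, and $h$ makes this a morphism under $FA$. Applying Lemma 4.5 in $G$ extends $a$ and $h$ over $A'$.

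Alternate these steps so as to include every vertex of $G$ and of $H$. In the union, $a$ and $b$ are isomorphisms and $\varphi\circ Fa\simeq Fb$. Thus $ba^{-1}$ induces $\varphi$.

For the final statement, injectivity follows from (3). Surjectivity follows from (1), applied to $QX$ in setting (a), and to the face poset of a countable simplicial complex in settings (b) and (c). ∎

### 4.3 Local moves for oriented graphs

We now work in setting (c), where $|G|$ is a simplicial complex. Let $I$ and $O$ be disjoint finite sets of vertices. Let $\mathrm{Lk}(I,O)$ be the complex of directed cliques on $I\cup O$ in which no vertex of $O$ precedes a vertex of $I$. This is the link of a new vertex with in-neighbours $I$ and out-neighbours $O$.

**Definition 4.7.** Adding such a vertex is an *elementary expansion* if $\mathrm{Lk}(I,O)$ is contractible. An *expansion* of $G$ is the result of a finite or countably infinite sequence of elementary expansions.

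Every expansion is a trivial embedding. The following is a partial converse.

**Proposition 4.8.** *Let $A\subseteq B$ be a trivial embedding of finite oriented graphs. Then $B$ embeds, over $A$, in a finite expansion of $A$.*

*Proof.* We may assume that $A$ is non-empty. We first construct a finite poset $M$ and monotone maps $\kappa:M\to P(B)$ and $\tau:M\to P(A)$ such that:

- (i) $M_\sigma=\{m:\kappa(m)\supseteq\sigma\}$ is contractible for every $\sigma\in P(B)$;
- (ii) $\kappa(m)\cap A\subseteq\tau(m)$ for every $m$.

Fix $0<\epsilon<1/\#V(B)$, and use barycentric coordinates on $|B|$. The subpolyhedron
$$X=\Big\{x\in|B|:\sum_{a\in A}x_a\ge\epsilon\Big\}$$
deformation retracts onto $|A|$. Its inclusion in $|B|$ is therefore a homotopy equivalence. By relative simplicial approximation [24], there is a piecewise linear retraction $r:|B|\to X$. Put
$$\kappa(x)=\{b\in B:x_b>\epsilon\},\qquad\tau(x)=\{a\in A:r(x)_a>0\}.$$
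Both sets are non-empty simplices. If $\kappa(x)$ meets $A$, then $x\in X$ and $r(x)=x$, which gives (ii).

Triangulate $|B|$ so that all the sets $\{x_b\le\epsilon\}$ and $\{r(x)_a=0\}$ are subcomplexes, and let $M$ be the face poset. Then $\kappa$ and $\tau$ are constant on open simplices and monotone on $M$. The complex $|M_\sigma|$ is a deformation retract of the open set $\{x:x_b>\epsilon\text{ for all }b\in\sigma\}$. This set is star-shaped about the barycentre of $\sigma$, which gives (i).

Now form an oriented graph $B'$ from $B$ and the product poset $M\times[1]$, by adding the edges
$$a\to(m,0)\quad(a\in\tau(m)),\qquad b\to(m,1)\quad(b\in\kappa(m)).$$
It contains $B$ as an induced subgraph. We build $B'$ from $A$ in three steps.

**Step 1.** Add the vertices $(m,0)$, larger elements first. The link of $(m,0)$ is the join of the simplex $\tau(m)$ with $|M_{>m}|$, so it is contractible.

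**Step 2.** Add the vertices $(m,1)$, larger elements first. The in-neighbours of $(m,1)$ are the vertices of $\kappa(m)\cap A$ and the $(m',0)$ with $m'\le m$. Its out-neighbours are the $(m',1)$ with $m'>m$. By (ii), $(m,0)$ receives an edge from every other in-neighbour, and it sends an edge to every out-neighbour. The link is therefore a cone with apex $(m,0)$.

**Step 3.** Add the vertices $b\in B\setminus A$ in any order. Let $\Lambda$ be the link of $b$ in the part of $B$ present at that moment. The full link of $b$ is the union of $|M_{\{b\}}|$ and the joins $w*|M_{w\cup\{b\}}|$, for $w\in\Lambda$.

Start from $|M_{\{b\}}|$ and attach these joins in order of increasing dimension of $w$. Each is attached along $\partial w*|M_{w\cup\{b\}}|$. By (i), all of these complexes are contractible, and hence so is the link. ∎

**Corollary 4.9.** *An oriented graph $G$ is saturated if and only if it has the following extension property.*

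> *For all pairwise disjoint finite sets $I,O,Z$ of vertices with $\mathrm{Lk}(I,O)$ contractible, there is a further vertex $v$ with $I\to v\to O$ and no neighbour in $Z$.*

*Two countable oriented graphs have homotopy equivalent directed flag complexes if and only if they have isomorphic expansions.*

*Proof.* The extension property says precisely that every elementary expansion of a finite $A\subseteq G$ embeds in $G$ over $A$. By Proposition 4.8, this is equivalent to saturation.

Every countable oriented graph has an expansion with this property. To construct one, add vertices successively so that each pair $(I,O)$ with contractible link, including pairs involving new vertices, is used infinitely often. The second statement now follows from Theorem 4.6(3). ∎

**Remark 4.10.** A finite expansion is a simple homotopy equivalence. The lens spaces $L(7,1)$ and $L(7,2)$ are homotopy equivalent but not simple homotopy equivalent [8]. The face posets of their triangulations therefore have isomorphic expansions, but no isomorphic finite expansions.

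## 5 Completeness of one-step homotopies

Finally, we show that one-step homotopies into a saturated digraph capture all homotopies and all natural transformations.

**Theorem 5.1.** *Let $G$ be a finite digraph.*

1. *Suppose $H$ is saturated in setting (a). Every functor $C(G)\to C(H)$ is induced by a digraph map. For maps $f,g:G\to H$, every natural transformation $C(f)\Rightarrow C(g)$ is induced by a chain*
$$f\rightleftarrows f_1\rightrightarrows f_2\rightleftarrows f_3\rightleftarrows g.$$
2. *Suppose $G$ is oriented and $H$ is saturated in setting (c). Then $f\mapsto|f|$ induces a bijection*
$$\mathbf{Dgr}(G,H)/{\simeq_{\mathrm{dFl}}}\ \longrightarrow\ \big[\,|G|,|H|\,\big].$$
*Any two homotopic maps are joined by four one-step $\mathrm{dFl}$-homotopies.*

*Proof.* In both parts, the existence of a map in each homotopy class is Theorem 4.6(2). Given $f$ and $g$, choose a finite $D\subseteq H$ containing their images, and put $B=\mathrm{Cyl}_T(f,g)$ for a path $T$ specified below.

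For (1), take $T=Q[1]$, so that $C(T)\simeq[1]$. By Lemma 2.6, $C(B)$ is obtained by attaching $C(G)\times[1]$ to $C(D)$ along $C(f)$ and $C(g)$. A natural transformation thus defines a functor $C(B)\to C(H)$ under $C(D)$. By Lemma 4.5, this is induced by an embedding $B\to H$ fixing $D$. The composite $G\times T\to B\to H$ is the required chain.

For (2), a one-step homotopy induces a homotopy of flag complexes, so the map is well defined. Take $T=(0\to1\to2\to3\to4)$. Then $B$ is oriented, and by Lemma 2.6, $|B|$ is homotopy equivalent under $|D|$ to the space obtained by attaching $|G|\times[0,1]$ along $|f|$ and $|g|$. A homotopy from $|f|$ to $|g|$ defines a map $|B|\to|H|$ under $|D|$. Lemma 4.5 then gives a map $G\times T\to H$ restricting to $f$ and $g$. Its four steps satisfy condition (1) of Section 2.2, since $H$ is oriented. ∎

**Corollary 5.2.** *Let $f,g:G\to H$ be maps of oriented graphs, with $G$ finite and $H$ countable. Then $|f|\simeq|g|$ if and only if $f\simeq_{\mathrm{dFl}}g$ as maps into some $H'$ obtained from $H$ by finitely many elementary expansions.*

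*Proof.* The condition is sufficient because $|H|\to|H'|$ is an equivalence. For necessity, apply Theorem 5.1(2) to the saturated expansion of $H$ constructed in Corollary 4.9. The resulting homotopies involve only finitely many vertices. ∎

The hypothesis that the graphs are oriented cannot be dropped.

**Example 5.3.** Let $J$ be the digraph $a\leftrightarrow b$, so that $|J|$ is a circle. Let $i:J\to H$ be any embedding for which $|i|$ is not null-homotopic, and let $s$ exchange $a$ and $b$. Since $|s|$ is a half-turn, $|i|\simeq|is|$.

Suppose there is a one-step $\mathrm{dFl}$-homotopy from $i$ to a map $g$. Then $a\rightrightarrows g(a)$ and $b\rightrightarrows g(a)$. Condition (1), applied to the edge $b\to a$, excludes $g(a)=b$. If $g(a)\notin\{a,b\}$, then $g(a)$ cones off the circle, which is also impossible. Hence $g(a)=a$, and likewise $g(b)=b$. A dual argument applies to one-step homotopies ending at $i$.

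Thus $i$ is the only map in its $\simeq_{\mathrm{dFl}}$-class. No enlargement of $J$ which preserves the homotopy type of $|J|$ makes the identity and $s$ equivalent.
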